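\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

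\title{Landau-Siegel Zeros of L-functions of Galois Conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a unitary cuspidal automorphic representation of $\GL(n)$ over a number field $F$, and let $\sigma$ be an automorphism of $F$. If $\pi^{\sigma^2} \not\cong \pi$, we prove that the Rankin-Selberg $L$-functions $L(s,\pi \times \pi^\sigma)$ and $L(s,\pi \times \wt{\pi}^\sigma)$ have an effective zero-free region of classical width, free of exceptional zeros. The rank $n$ is arbitrary, and $\pi$ need not be self-dual or have a self-twist. We treat character twists as well, and deduce effective lower bounds on the line $\re(s)=1$ and a prime number theorem with the classical error term. We also exclude Landau-Siegel zeros for cubic Asai $L$-functions on $\GL(2)$ of general type.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

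\subsection{Background}
Throughout, $F$ is a number field, and $\cA_0(n,F)$ is the set of unitary cuspidal automorphic representations of $\GL_n(\bA_F)$. For $\pi \in \cA_0(n,F)$ we write $\wt{\pi}$ for the contragredient and $C(\pi)$ for the analytic conductor. Given a second representation $\pi' \in \cA_0(n',F)$ and a number $c>0$, a real zero $\beta$ of $L(s,\pi \times \pi')$ is called a \textit{Landau-Siegel zero} relative to $c$ if
\begin{equation*}
    1-\frac{c}{\log (C(\pi)C(\pi'))} < \beta < 1.
\end{equation*}
We do not normalize central characters. Hence excluding such zeros for all the pairs $(\pi,\pi' \otimes |\cdot|^{it})$, $t \in \bR$, amounts to a \textit{standard zero-free region}, of the width found by de la Vall\'ee Poussin, with no exception.

For Dirichlet $L$-functions, Landau-Siegel zeros are ruled out in the recent preprint \cite{OpenAI2026}. For standard $L$-functions of rank at least two, Hoffstein and Ramakrishnan \cite{HoffsteinRamakrishnan1995}, building on the appendix to \cite{HoffsteinLockhart1994}, showed that their absence follows from Langlands functoriality. The known cases of functoriality give unconditional results in small rank; see \cite{HoffsteinRamakrishnan1995}\cite{Banks1997}\cite{RamakrishnanWang2003}\cite{Luo2023}\cite{Zhao2025}\cite{ThornerZhao2026}.

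In arbitrary rank, a standard zero-free region for $L(s,\pi \times \pi')$ is an open problem, even if one allows an exceptional zero. Brumley \cite{Brumley2006} obtained an effective region whose width is a negative power of the conductor. Harcos and Thorner \cite{HarcosThorner2023}\cite{HarcosThorner2025} proved analogues of the theorems of Siegel and Tatuzawa for character twists of a fixed pair. Most recently, Thorner \cite{Thorner2026} obtained the width $c_{\pi',\varepsilon}(C(\pi)(|t|+3))^{-\varepsilon}$, where $\pi'$ is fixed and the constant is ineffective. The standard region is known in arbitrary rank when one factor is self-dual, when the $L$-function is self-dual, or when one factor has a self-twist that the other lacks. These results are recalled in Section \ref{known cases}.

\subsection{Main Results}
We consider the case in which $\pi'$ is a Galois conjugate of $\pi$ or of $\wt{\pi}$. The resulting $L$-functions measure the correlation between the Hecke eigenvalues of $\pi$ at conjugate primes.

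Let $\pi \in \cA_0(n,F)$, let $\sigma \in \Aut(F)$, and let $\chi \in \cA_0(1,F)$. Put $\pi^\sigma = \pi \circ \sigma$ and
\begin{equation*}
    L^+(s) = L(s,\pi \times (\pi^\sigma \otimes \chi)), \qquad L^-(s) = L(s,\pi \times (\wt{\pi}^\sigma \otimes \chi)).
\end{equation*}
We use the following terminology.
\begin{itemize}
    \item $L^+(s)$ is of \textit{involutive type} if $\pi^{\sigma^2} \cong \pi \otimes \chi(\chi^\sigma)^{-1}$.
    \item $L^-(s)$ is of \textit{involutive type} if $\pi^{\sigma^2} \cong \pi \otimes \chi\chi^\sigma|\cdot|^{iu}$ for some $u \in \bR$.
    \item Either function is of \textit{general type} if it is not of involutive type.
\end{itemize}
The type does not change when $\chi$ is replaced by $\chi|\cdot|^{it}$.

\begin{thmx}\label{Theorem A}
    For each $n \geq 1$ there is an effective constant $c>0$, depending only on $n$, with the following property. If $L^{\pm}(s)$ is of general type, then it has no real zero in the interval
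    $$1-\frac{c}{\log(C(\pi)C(\chi))} < s < 1.$$
\end{thmx}

\begin{remark}\label{trivial character}
    For $\chi = 1$, both functions are of general type exactly when $\pi^{\sigma^2} \not\cong \pi$. Indeed, $\sigma$ has finite order, so $\pi^{\sigma^2} \cong \pi \otimes |\cdot|^{iu}$ forces $u=0$. If the order of $\sigma$ is odd, the condition is just $\pi^\sigma \not\cong \pi$. Thus over a Galois field of odd degree, Theorem \ref{Theorem A} covers every pair of distinct conjugates in every rank.
\end{remark}

\begin{remark}
    If $\pi^{\sigma^2}$ is not a character twist of $\pi$, then Theorem \ref{Theorem A} applies to every $\chi$. This can be checked locally: it suffices that $\pi$ be square-integrable at a finite place $v$ and unramified at $\sigma^2 v$, with $n \geq 2$. Taking $\pi = \Sym^3(\pi_0)$ or $\pi=\Sym^4(\pi_0)$, we obtain products of degree $16$ and $25$ that are not among the families treated in \cite{ThornerZhao2026}.
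\end{remark}

\begin{remark}
    We do not solve the problem for arbitrary pairs $(\pi,\pi')$, and we do not exclude Landau-Siegel zeros in the involutive type. That type contains $L(s,\pi \times \wt{\pi})$ and $L(s,\pi \times \pi)$, where $\sigma = 1$, and the product of the two quadratic Asai $L$-functions of $\pi$, where $\sigma$ has order two. Theorem \ref{Theorem A, refined version} records what our argument gives there. It implies that $L^-(s)$, whatever its type, has a standard zero-free region with at most one exception.
\end{remark}

Our second result concerns the product of three conjugates. Let $E/F$ be a cubic field extension, not necessarily normal, and let $\pi \in \cA_0(2,E)$. The $L$-group of the restriction of scalars of $\GL(2)$ from $E$ to $F$ acts on $\bC^2 \otimes \bC^2 \otimes \bC^2$, with the Galois group permuting the factors. For $\chi \in \cA_0(1,F)$ this gives the \textit{cubic Asai} $L$-function $L^S(s,\As(\pi) \otimes \chi)$, an Euler product of degree $8$ over $F$. Here $S$ is any finite set of places of $F$, containing the archimedean ones, outside which $E/F$, $\pi$ and $\chi$ are unramified. The Euler factors at $S$ are omitted.

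Let $K$ be the normal closure of $E/F$, let $\tau \in \Gal(K/F)$ have order three, and let $\pi_K$ be the base change of $\pi$ to $K$. We say that $\As(\pi)$ is of \textit{general type} if $\pi$ is non-dihedral and $\pi_K^\tau$ is not a character twist of $\pi_K$.

\begin{thmx}\label{Theorem B}
    There is an absolute effective constant $c>0$ such that, if $\As(\pi)$ is of general type, then $L^S(s,\As(\pi) \otimes \chi)$ has no real zero in the interval
    $$1-\frac{c}{\log(C(\pi)C(\chi))} < s < 1.$$
\end{thmx}

\begin{remark}
    The hypothesis excludes the case where $\pi$ is a twist of a base change from $F$. There the Asai $L$-function has a symmetric cube $L$-function as a factor, about which our argument says nothing.
\end{remark}

Since $\chi$ is arbitrary, both theorems also control non-real zeros. We state the consequences of Theorem \ref{Theorem A}. Write $-(L^\pm)'/L^\pm(s) = \sum_{\fa} \Lambda^{\pm}(\fa)\Nm\fa^{-s}$ for $\re(s)>1$.

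\begin{thmx}\label{Theorem C}
    Suppose that $L^\pm(s)$ is of general type, and put $Q(t) = C(\pi)C(\chi)(|t|+3)^{[F:\bQ]}$.
    \begin{enumerate}
        \item There is an effective constant $c>0$, depending only on $n$, such that $L^\pm(s) \neq 0$ whenever
        $$\re(s) > 1-\frac{c}{\log Q(\im s)}.$$
        \item For all $\varepsilon>0$ and $t \in \bR$ we have $|L^\pm(1+it)| \gg Q(t)^{-\varepsilon}$. The implied constant is effective and depends only on $n$, $F$ and $\varepsilon$.
        \item For $X \geq 2$ we have
        $$\sum_{\Nm\fa \leq X} \Lambda^\pm(\fa) \ll X\exp(-c'\sqrt{\log X}),$$
        where $c'>0$ and the implied constant depend on $\pi$ and $\chi$.
    \end{enumerate}
\end{thmx}

For comparison, when neither the factors nor the $L$-function are self-dual, the error term in \cite{Thorner2026} is $O_A(X(\log X)^{-A})$ with an ineffective constant. The lower bound in \cite{Thorner2026} requires one factor to be fixed, whereas both factors vary in (2).

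\subsection{Proof Strategy}
The proof of Theorem \ref{Theorem A} is short. As in \cite{HoffsteinLockhart1994} and \cite{HoffsteinRamakrishnan1995}, we look for an isobaric representation $\Pi$ such that a Landau-Siegel zero would give $L(s,\Pi \times \wt{\Pi})$ more zeros than poles near $s=1$. For $L(s,\pi \times \pi^\sigma)$ we take
\begin{equation*}
    \Pi = \wt{\pi} \boxplus \pi^\sigma \boxplus \pi^{\sigma^{-1}}.
\end{equation*}
An automorphism of $F$ permutes the prime ideals and preserves their norms, so
\begin{equation*}
    L(s,\pi \times \pi^\sigma) = L(s,\pi \times \pi^{\sigma^{-1}}).
\end{equation*}
A real zero of this function therefore occurs four times in $L(s,\Pi \times \wt{\Pi})$. If $\pi^{\sigma^2} \not\cong \pi$, the pole at $s=1$ only has order three.

For $n=1$ this is the observation that conjugate characters have the same $L$-function, which underlies Stark's descent of exceptional zeros \cite{Stark1974}. In higher rank, the earlier three-term constructions use a symmetry that fixes one of the two factors. Our point is that it is enough to have a symmetry that carries one factor to the other without interchanging them.

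Theorem \ref{Theorem B} is deduced from Zhao's theorem on triple products \cite{Zhao2025}, applied over $K$, and Ikeda's theorem on the poles of cubic Asai $L$-functions \cite{Ikeda1992}.

Section \ref{Section 2} collects the facts we need and proves the counting lemma for zeros. Sections \ref{Section 3}, \ref{Section 4} and \ref{Section 5} contain the proofs of Theorems \ref{Theorem A}, \ref{Theorem B} and \ref{Theorem C}.

\section{Preliminaries}\label{Section 2}

\subsection{Rankin-Selberg and Asai L-functions}
For $u \in \bR$ we abbreviate $\pi[u] = \pi \otimes |\cdot|^{iu}$. Comparing central characters shows that $\pi[u] \cong \pi$ only for $u=0$. Our $L$-functions do not include archimedean factors. We normalize the analytic conductor as in \cite{ThornerZhao2026}:
\begin{equation*}
    C(\pi) = D_F^n N_\pi \prod_{v \mid \infty}\prod_{j=1}^n (|\mu_{j,\pi}(v)|+3)^{[F_v:\bR]}.
\end{equation*}
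Here $D_F$ is the absolute discriminant, $N_\pi$ is the norm of the conductor, and the $\mu_{j,\pi}(v)$ are the archimedean parameters. In particular $C(\pi) \geq D_F3^{[F:\bQ]}$.

The first lemma lists standard properties. See \cite[Section 2]{ThornerZhao2026} for a summary. The sources are \cite{JPSS1983}\cite{MoeglinWaldspurger1989}\cite{Shahidi1981} for (1) and (2), \cite{LuoRudnickSarnak1999}\cite{MullerSpeh2004} for (3), \cite{BushnellHenniart1997}\cite{Wattanawanichkul2025} for (4), and \cite[Lemma a]{HoffsteinRamakrishnan1995} for (5).

\begin{lemma}\label{RS facts}
    Let $\pi \in \cA_0(n,F)$ and $\pi' \in \cA_0(n',F)$.
    \begin{enumerate}
        \item $L(s,\pi \times \pi')$ is entire unless $\pi' \cong \wt{\pi}[u]$ for some $u \in \bR$. In that case its only pole is a simple one at $s=1-iu$. It does not vanish for $\re(s) \geq 1$, and $L(s,\wt{\pi} \times \wt{\pi}') = \overline{L(\overline{s},\pi \times \pi')}$.
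        \item The completed $L$-function satisfies the usual functional equation. After the possible simple poles at $1-iu$ and $-iu$ are removed, it is entire of order one.
        \item No local factor, finite or archimedean, has a pole with $\re(s) > 1-\frac{1}{n^2+1}-\frac{1}{n'^2+1}$.
        \item The analytic conductor of $L(s,\pi \times \pi')$ is at most $C(\pi)^{n'}C(\pi')^n$.
        \item If $\Pi$ is an isobaric sum of unitary cuspidal representations, then $-\frac{L'}{L}(s,\Pi \times \wt{\Pi})$ has non-negative Dirichlet coefficients.
    \end{enumerate}
\end{lemma}

Take real parts in the logarithmic derivative of the Hadamard product, as in \cite[Theorem 5.6]{IwaniecKowalski}, and estimate the gamma factors using (3) and (4). For real $x$ with $1 < x \leq 2$ this gives
\begin{equation}\label{Hadamard}
    \re\frac{L'}{L}(x,\pi \times \pi') = \sum_{\rho} \re\frac{1}{x-\rho} - \re\frac{1}{x-1+iu} + O_{n,n'}\big(\log(C(\pi)C(\pi'))\big).
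\end{equation}
The middle term is present only if $\pi' \cong \wt{\pi}[u]$. The sum runs over the zeros of the completed $L$-function, with multiplicity, and each of its terms is positive.

Let $\Lambda_{\pi \times \pi'}(\fa)$ denote the coefficients of $-\frac{L'}{L}(s,\pi \times \pi')$. For a given prime power $\fa$, apply (5) to $\pi \boxplus \wt{\pi}'[u]$ and choose $u$ so that the cross terms are real and non-positive. This yields the well-known bound
\begin{equation}\label{majorant}
    |\Lambda_{\pi \times \pi'}(\fa)| \leq \tfrac{1}{2}\big(\Lambda_{\pi \times \wt{\pi}}(\fa) + \Lambda_{\pi' \times \wt{\pi}'}(\fa)\big).
\end{equation}

An automorphism $\sigma$ of $F$ permutes the places and identifies the corresponding completions. Local factors and conductors are preserved by these identifications. Hence
\begin{equation}\label{transport}
    L(s,\pi^\sigma \times \pi'^\sigma) = L(s,\pi \times \pi'), \qquad C(\pi^\sigma) = C(\pi).
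\end{equation}
Conjugation commutes with passing to the contragredient, and $(\pi \otimes \chi)^\sigma = \pi^\sigma \otimes \chi^\sigma$. We also use freely that the two factors of a Rankin-Selberg $L$-function may be interchanged, and that a character twist may be moved from one factor to the other.

For the lower bound in Theorem \ref{Theorem C} we need the following estimate of Li \cite{Li2010}; see also \cite{HarcosThorner2023}.

\begin{lemma}\label{Li}
    Let $\pi \in \cA_0(n,F)$ and $\varepsilon>0$. For $1<x\leq 2$ we have
    $$L(x,\pi \times \wt{\pi}) \ll \frac{C(\pi)^\varepsilon}{x-1},$$
    with an effective constant depending only on $n$, $F$ and $\varepsilon$.
\end{lemma}

Cubic Asai $L$-functions were continued meromorphically by Piatetski-Shapiro and Rallis \cite{PSRallis1987}. Ikeda \cite[Section 2]{Ikeda1992} showed that the completed function can have a pole only when $\pi$ is dihedral. The reciprocals of the local factors are entire, so we have the following.

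\begin{lemma}\label{Ikeda}
    Let $E/F$ be a cubic extension of number fields, and let $\pi \in \cA_0(2,E)$ be non-dihedral. Then $L^S(s,\As(\pi) \otimes \chi)$ is entire for every $\chi \in \cA_0(1,F)$.
\end{lemma}

The twist causes no difficulty here. The idele class group of $F$ is a closed subgroup of that of $E$, so $\chi$ extends to some $\chi' \in \cA_0(1,E)$, and $\As(\pi) \otimes \chi = \As(\pi \otimes \chi')$. We will use Lemma \ref{Ikeda} only for sets $S$ so large that the chosen extensions are unramified outside $S$.

\subsection{Known Cases of Landau-Siegel Zeros}\label{known cases}
We first recall the results that are valid in arbitrary rank. They are not used in our proofs.
\begin{enumerate}
    \item If exactly one of $\pi,\pi'$ is self-dual, then $L(s,\pi \times \pi')$ has no Landau-Siegel zero. See Brumley's appendix to \cite{Humphries2019}, and \cite{Wattanawanichkul2025}.
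    \item If $L(s,\pi \times \pi') = L(s,\wt{\pi} \times \wt{\pi}')$ and $t \neq 0$, then $L(s,\pi \times \pi'[t])$ has no Landau-Siegel zero \cite{HumphriesThorner2022}\cite{Wattanawanichkul2025}.
    \item If $\pi \otimes \psi \cong \pi$ and $\pi' \otimes \psi \not\cong \pi'$ for some character $\psi$, then $L(s,\pi \times \pi')$ has no Landau-Siegel zero \cite{Zhao2025}\cite{ThornerZhao2026}. This extends a result of \cite{Luo2023}.
\end{enumerate}

The input for Theorem \ref{Theorem B} is \cite[Theorem A]{Zhao2025}, which is also part of the main theorem of \cite{ThornerZhao2026}. The triple product is understood as the Rankin-Selberg $L$-function $L(s,(\pi_1 \boxtimes \pi_2) \times \pi_3)$, where $\pi_1 \boxtimes \pi_2 \in \cA_0(4,K)$ is the product constructed in \cite{Ramakrishnan2000}.

\begin{lemma}\label{triple product}
    There is an absolute effective constant $c>0$ with the following property. Let $K$ be a number field, and let $\pi_1,\pi_2,\pi_3 \in \cA_0(2,K)$ be non-dihedral, with no one of them a character twist of another. Then $L(s,\pi_1 \times \pi_2 \times \pi_3)$ has no real zero with $s > 1-c/\log(C(\pi_1)C(\pi_2)C(\pi_3))$.
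\end{lemma}

We close the section with a Rankin-Selberg form of the theorem of Landau and Page. Statements of this kind appear in \cite{HoffsteinRamakrishnan1995}\cite{HarcosThorner2025}\cite{Thorner2026}. We include a proof because we need to allow representations that differ by an arbitrarily small power of the norm.

\begin{lemma}\label{Page}
    For each $N \geq 1$ there is an effective constant $c_N>0$ with the following property. Let $\pi,\pi_1,\pi_2$ be unitary cuspidal representations over $F$ of ranks at most $N$. Let $\beta_1,\beta_2$ be real numbers with
    $$L(\beta_1,\pi \times \pi_1) = L(\beta_2,\pi \times \pi_2) = 0.$$
    If $\pi_1 \cong \pi_2$ and $\beta_1=\beta_2$, assume that this zero is multiple. Then
    $$\min(\beta_1,\beta_2) \leq 1-\frac{c_N}{\log(C(\pi)C(\pi_1)C(\pi_2))}.$$
\end{lemma}

\begin{proof}
    Put $\cL = \log(C(\pi)C(\pi_1)C(\pi_2))$ and $\pi_0 = \wt{\pi}$. For distinct $j,k \in \{0,1,2\}$, let $d_{jk} = |u|$ if $\pi_k \cong \pi_j[u]$, and let $d_{jk} = \infty$ if there is no such $u$. For a non-empty set $J \subseteq \{0,1,2\}$ consider
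    $$\Pi_J = \boxplus_{j \in J}\pi_j, \qquad L(s,\wt{\Pi}_J \times \Pi_J) = \prod_{j,k \in J} L(s,\wt{\pi}_j \times \pi_k).$$
    Let $0<\eta \leq 1$. Sum \eqref{Hadamard} at $x=1+\eta$ over these factors, and use Lemma \ref{RS facts} (5). For any multiset $Z$ of zeros of the completed factors we obtain
    \begin{equation}\label{budget}
        \sum_{\rho \in Z} \re\frac{\eta}{1+\eta-\rho} \leq |J| + \sum_{\substack{j,k \in J \\ j \neq k}} \frac{\eta^2}{\eta^2+d_{jk}^2} + B\eta\cL,
    \end{equation}
    where $B \geq N^2$ is effective and depends only on $N$.

    Let $\eta_m = 100^{-m}/(2B\cL)$ for $m=0,1,2,3$. The four intervals $(\eta_m/10,10\eta_m)$ are disjoint, so one of them contains none of $d_{01},d_{02},d_{12}$. Let $\eta$ be the corresponding $\eta_m$. Call two indices $j,k$ \textit{near} if $d_{jk} \leq \eta/10$, and \textit{far} if $d_{jk} \geq 10\eta$. Every pair of distinct indices is either near or far.

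    Set $c_N = 100^{-4}/(2B)$, and suppose that both $\beta_j$ exceed $1-c_N/\cL$. Then $0<1-\beta_j \leq \eta/100$. Let $R$ be the rectangle
    $$1-\frac{\eta}{100} \leq \re(s) \leq 1, \qquad |\im(s)| \leq \frac{\eta}{10}.$$
    By Lemma \ref{RS facts} (3), a zero in $R$ of any of our $L$-functions is a zero of its completion. We claim that there is a set $J$ of pairwise far indices whose factors have at least $|J|+1$ zeros in $R$, counted with multiplicity. Note that $L(s,\wt{\pi}_0 \times \pi_j) = L(s,\pi \times \pi_j)$, and that the zeros of $L(s,\wt{\pi}_j \times \pi_0)$ are the complex conjugates of the zeros of this function.
    \begin{enumerate}
        \item Suppose that all three pairs are far. Take $J=\{0,1,2\}$. Each of $\beta_1,\beta_2$ is a zero of two factors, which gives four zeros.
        \item Suppose that $0$ is far from both $1$ and $2$, and that $\pi_2 \cong \pi_1[u]$ with $|u| \leq \eta/10$. Take $J=\{0,1\}$. The function $L(s,\pi \times \pi_1)$ vanishes at $\beta_1$ and at $\beta_2+iu$. If these points coincide, the zero is multiple by hypothesis. Together with the dual factor, this gives four zeros.
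        \item Suppose that $0$ is near exactly one of $1$ and $2$, say $\pi_1 \cong \wt{\pi}[u]$ with $|u| \leq \eta/10$. Take $J=\{0,2\}$. The factor $L(s,\pi \times \wt{\pi})$ vanishes at $\beta_1+iu$, and two other factors vanish at $\beta_2$. This gives three zeros.
        \item Suppose that $\pi_j \cong \wt{\pi}[u_j]$ with $|u_j| \leq \eta/10$ for $j=1,2$. Take $J=\{0\}$. Then $L(s,\pi \times \wt{\pi})$ vanishes at $\beta_1+iu_1$ and $\beta_2+iu_2$. As in (2), this gives two zeros.
    \end{enumerate}
    This proves the claim. Each $\rho \in R$ satisfies
    $$\re\frac{\eta}{1+\eta-\rho} \geq \frac{1}{1.01^2+0.1^2} > 0.97.$$
    The sum on the right of \eqref{budget} has at most six terms, each at most $0.01$, and $B\eta\cL \leq 1/2$. Hence $0.97(|J|+1) \leq |J|+0.56$, which is false for $|J| \leq 3$.
\end{proof}

\section{Proof of Theorem A}\label{Section 3}

We prove the following statement, which contains Theorem \ref{Theorem A} and also covers the involutive type.

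\begin{theorem}\label{Theorem A, refined version}
    For each $n \geq 1$ there is an effective constant $c>0$ such that the following holds for all $F$, all $\pi \in \cA_0(n,F)$, all $\sigma \in \Aut(F)$ and all $\chi \in \cA_0(1,F)$. Each of $L^+(s)$ and $L^-(s)$ has at most one zero, counted with multiplicity, in the interval
    $$I = \left(1-\frac{c}{\log(C(\pi)C(\chi))},\,1\right).$$
    Moreover:
    \begin{enumerate}
        \item If $L^+(s)$ has a zero in $I$, then $\pi^{\sigma^2} \cong \pi \otimes \chi(\chi^\sigma)^{-1}$.
        \item If $L^-(s)$ has a zero in $I$, then $\pi^{\sigma^2} \cong \pi \otimes \chi\chi^\sigma$.
    \end{enumerate}
\end{theorem}

\begin{remark}\label{one exception}
    Replace $\chi$ by $\chi|\cdot|^{it}$. The condition in (2) becomes $\pi^{\sigma^2} \cong \pi \otimes \chi\chi^\sigma|\cdot|^{2it}$, which holds for at most one $t$. So $L^-(s)$ always has at most one zero in the region of Theorem \ref{Theorem C} (1). For $\sigma=1$ and $\chi=1$ this recovers the zero-free region for $L(s,\pi \times \wt{\pi})$ of \cite{HumphriesThorner2022}.
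\end{remark}

Every representation $\pi_j$ below is obtained from $\pi$ by conjugating, possibly dualizing, and twisting by a conjugate of $\chi^{\pm 1}$. By \eqref{transport} and Lemma \ref{RS facts} (4), we have $C(\pi_j) \leq C(\pi)C(\chi)^n$. Hence
$$\log(C(\pi)C(\pi_1)C(\pi_2)) \leq 3n\log(C(\pi)C(\chi)).$$
We take $c = c_n/(3n)$, with $c_n$ from Lemma \ref{Page}. Then two zeros satisfying the hypotheses of that lemma cannot both lie in $I$. The case $\pi_1=\pi_2$ proves the first assertion of the theorem.

\subsection{The Function \texorpdfstring{$L^+(s)$}{L+(s)}}
Set
$$\pi_1 = \pi^\sigma \otimes \chi, \qquad \pi_2 = (\pi \otimes \chi)^{\sigma^{-1}}.$$
Apply \eqref{transport} with the automorphism $\sigma^{-1}$, move the twist, and interchange the factors. This gives
\begin{align*}
    L^+(s) = L(s,\pi \times \pi_1) &= L(s,\pi^{\sigma^{-1}} \times (\pi \otimes \chi^{\sigma^{-1}})) \\
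    &= L(s,\pi \times \pi_2).
\end{align*}
Suppose that $L^+(\beta)=0$ with $\beta \in I$. Lemma \ref{Page} with $\beta_1=\beta_2=\beta$ then forces $\pi_1 \cong \pi_2$. Conjugating by $\sigma$, we get
$$\pi^{\sigma^2} \otimes \chi^\sigma \cong \pi \otimes \chi.$$
This is Theorem \ref{Theorem A, refined version} (1).

\subsection{The Function \texorpdfstring{$L^-(s)$}{L-(s)}}
Now set
$$\pi_1 = \wt{\pi}^\sigma \otimes \chi, \qquad \pi_2 = (\wt{\pi} \otimes \chi^{-1})^{\sigma^{-1}}.$$
The same steps, followed by Lemma \ref{RS facts} (1), give
\begin{align*}
    L^-(s) = L(s,\pi \times \pi_1) &= L(s,\pi^{\sigma^{-1}} \times (\wt{\pi} \otimes \chi^{\sigma^{-1}})) \\
    &= L(s,\wt{\pi} \times \wt{\pi}_2) \\
    &= \overline{L(\overline{s},\pi \times \pi_2)}.
\end{align*}
So a real zero of $L^-(s)$ is a zero of both $L(s,\pi \times \pi_1)$ and $L(s,\pi \times \pi_2)$. If it lies in $I$, then $\pi_1 \cong \pi_2$ by Lemma \ref{Page}. Conjugating by $\sigma$ and dualizing, we get
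$$\pi^{\sigma^2} \otimes (\chi^\sigma)^{-1} \cong \pi \otimes \chi.$$
This is Theorem \ref{Theorem A, refined version} (2), and the proof is complete. \qed

\section{Proof of Theorem B}\label{Section 4}

Assume that $\As(\pi)$ is of general type. For an extension $M/F$, write $\chi_M$ for the composition of $\chi$ with the norm from $M$ to $F$. A superscript $S$ on an $L$-function over $M$ means that the places above $S$ are omitted.

\subsection{The Triple Product over \texorpdfstring{$K$}{K}}
We have $[K:E] \leq 2$. Since $\pi$ is non-dihedral, $\Ad(\pi)$ is cuspidal on $\GL(3)$ by \cite{GelbartJacquet1978}. Neither $\pi$ nor $\Ad(\pi)$ has a non-trivial quadratic self-twist, the latter because its rank is odd. So their base changes $\pi_K$ and $\Ad(\pi_K)$ are cuspidal \cite[Chapter 3, Theorem 4.2]{ArthurClozel1989}, and $\pi_K$ is non-dihedral. The element $\tau$ has prime order and moves the twist class of $\pi_K$. Therefore $\pi_K$, $\pi_K^\tau$ and $\pi_K^{\tau^2}$ lie in three different twist classes, and Lemma \ref{triple product} applies to
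$$T(s) = L(s,\pi_K \times \pi_K^\tau \times (\pi_K^{\tau^2} \otimes \chi_K)).$$

We next bound the conductors. The field $K$ is generated by two conjugates of $E$, so $D_K \leq D_E^4$. Thus every character $\psi$ attached to a cyclic step between $F$ and $K$ has $\log C(\psi) \ll \log C(\pi)$. The completed $L$-function of a cyclic base change is the product of the twists by such characters. By Lemma \ref{RS facts} (4),
$$\log C(\pi_K) + \log C(\chi_K) \ll \log(C(\pi)C(\chi)),$$
with an absolute constant. Hence there is an absolute effective $c$, with $0<c<1/10$, such that $T(s)$ has no zero in
$$I = \left(1-\frac{c}{\log(C(\pi)C(\chi))},\,1\right) \subseteq \left(\tfrac{9}{10},1\right).$$
By Lemma \ref{RS facts} (3) in ranks $4$ and $2$, the local factors of $T(s)$ are finite and non-zero on $I$. So $T^S(s)$ has no zero in $I$ either.

We may also enlarge $S$ without changing the zeros of $L^S(s,\As(\pi) \otimes \chi)$ in $I$. Indeed, at a place $w$ of $E$ the Satake parameters of $\pi$ have modulus at most $q_w^{3/10}$ \cite{LuoRudnickSarnak1999}. So at $v \notin S$ those of $\As(\pi)$ have modulus at most $q_v^{9/10}$. Here $q_v$ and $q_w$ are the orders of the residue fields.

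It now suffices to write $T^S(s)$ as $L^S(s,\As(\pi) \otimes \chi)$ times an entire function. At a place $v \notin S$, the parameter of $\As(\pi)$ is the tensor induction of the parameter of $\pi$ along $E \otimes_F F_v$. The three $F$-embeddings of $E$ into $K$ are permuted transitively by $\tau$. So the restriction of this parameter to a place of $K$ is the tensor product of the parameters of $\pi_K$, $\pi_K^\tau$ and $\pi_K^{\tau^2}$. Inductivity of local factors gives
\begin{equation}\label{Artin}
    T^S(s) = \prod_{\theta} L^S(s,\As(\pi) \otimes \chi \otimes \theta)^{\dim \theta},
\end{equation}
where $\theta$ runs over the irreducible representations of $\Gal(K/F)$.

\subsection{Normal Extensions}
Suppose that $K=E$, and let $\psi$ be a cubic character attached to $E/F$. Then \eqref{Artin} reads
$$T^S(s) = L^S(s,\As(\pi) \otimes \chi) \cdot L^S(s,\As(\pi) \otimes \chi\psi) \cdot L^S(s,\As(\pi) \otimes \chi\psi^2).$$
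All three factors are entire by Lemma \ref{Ikeda}. Hence none of them vanishes in $I$.

\subsection{Non-normal Extensions}
Suppose that $\Gal(K/F) \cong S_3$, and let $M$ be the fixed field of $\tau$. Let $\omega$ be the quadratic character attached to $M/F$, and let $\psi$ be a cubic character attached to $K/M$. The irreducible representations of $\Gal(K/F)$ are $1$, $\omega$ and the representation induced from $\psi$. Since $E \otimes_F M = K$, the restriction of $\As(\pi)$ to $M$ is the cubic Asai parameter $\As_{K/M}(\pi_K)$. So \eqref{Artin} becomes
$$T^S(s) = L^S(s,\As(\pi) \otimes \chi) \cdot L^S(s,\As(\pi) \otimes \chi\omega) \cdot L^S(s,\As_{K/M}(\pi_K) \otimes \chi_M\psi)^2.$$
The first two factors are entire by Lemma \ref{Ikeda} for $E/F$. The last is entire by the same lemma for $K/M$, because $\pi_K$ is non-dihedral. Hence the first factor does not vanish in $I$, and Theorem \ref{Theorem B} follows. \qed

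\section{Proof of Theorem C}\label{Section 5}

Write $L(s) = L^\pm(s) = L(s,\pi \times \pi')$, and assume that it is of general type. In both cases \eqref{transport} gives
\begin{equation}\label{same square}
    L(s,\pi' \times \wt{\pi}') = L(s,\pi \times \wt{\pi}).
\end{equation}
We first check that $L(s)$ is entire. If $\pi^\sigma \otimes \chi \cong \wt{\pi}[u]$, then $\wt{\pi}^\sigma \cong (\pi \otimes \chi)[-u]$, and so
$$\pi^{\sigma^2} \otimes \chi^\sigma \cong \wt{\pi}^\sigma[u] \cong \pi \otimes \chi.$$
If $\wt{\pi}^\sigma \otimes \chi \cong \wt{\pi}[u]$, then $\pi^\sigma \cong (\pi \otimes \chi)[-u]$, and so $\pi^{\sigma^2} \cong (\pi \otimes \chi\chi^\sigma)[-2u]$. Thus a pole occurs only in the involutive type.

\subsection{The Zero-free Region}
Replacing $\chi$ by $\chi|\cdot|^{it}$ turns $L(s)$ into $L(s+it)$ and preserves the type. Also $C(\chi|\cdot|^{it}) \leq C(\chi)(|t|+3)^{[F:\bQ]}$. So part (1) follows from Theorem \ref{Theorem A} and the non-vanishing on $\re(s) \geq 1$.

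\subsection{The Lower Bound}
By the same substitution we may take $t=0$. Put $\cL = \log(C(\pi)C(\chi))$ and $x_1 = 1+1/\cL$. Until the last step, implied constants depend only on $n$. From \eqref{majorant}, \eqref{same square}, and \eqref{Hadamard} for $\pi \times \wt{\pi}$, we get
$$\left|\frac{L'}{L}(x_1)\right| \leq -\frac{L'}{L}(x_1,\pi \times \wt{\pi}) \ll \cL.$$
Then \eqref{Hadamard} for $L(s)$ gives $\sum_\rho \re\frac{1}{x_1-\rho} \ll \cL$.

Since $\cL \gg [F:\bQ]$, part (1) shows that every zero satisfies $|1-\rho| \gg 1/\cL$. For $1<x\leq x_1$ we therefore have $|x_1-\rho| \ll |x-\rho|$, and so
$$0 \leq \re\frac{1}{x-\rho} = \frac{x-\re\rho}{|x-\rho|^2} \ll \re\frac{1}{x_1-\rho}.$$
Using \eqref{Hadamard} once more, we find that $\re\frac{L'}{L}(x) \ll \cL$ on $(1,x_1]$. Integration gives $|L(1)| \gg |L(x_1)|$. Next, \eqref{majorant} and \eqref{same square}, applied to the Dirichlet series of $\log L(s)$, give $|L(x_1)| \geq L(x_1,\pi \times \wt{\pi})^{-1}$. By Lemma \ref{Li},
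$$|L(1)| \gg_{n,F,\varepsilon} \cL^{-1}C(\pi)^{-\varepsilon/2} \gg_\varepsilon (C(\pi)C(\chi))^{-\varepsilon}.$$
All constants are effective, which proves part (2).

\subsection{The Prime Number Theorem}
Constants may now depend on $\pi$ and $\chi$. Put
$$\Psi(X) = \sum_{\Nm\fa \leq X} \Lambda^\pm(\fa)(X-\Nm\fa), \qquad \Psi_0(X) = \sum_{\Nm\fa \leq X} \Lambda_{\pi \times \wt{\pi}}(\fa)(X-\Nm\fa).$$
By part (1) and Remark \ref{one exception}, there is $a>0$ such that neither $L(s)$ nor $L(s,\pi \times \wt{\pi})$ vanishes for $\re(s) \geq 1-2a/\log(|\im s|+3)$. On and to the right of the curve $\re(s) = 1-a/\log(|\im s|+3)$, their logarithmic derivatives are $O(\log^2(|\im s|+3))$ away from $s=1$, by \cite[Proposition 5.7]{IwaniecKowalski}. Write $\Psi$ and $\Psi_0$ as Mellin integrals with kernel $X^{s+1}/(s(s+1))$, and move the contour to this curve. For some $b>0$ we obtain
$$\Psi(X) \ll X^2e^{-2b\sqrt{\log X}}, \qquad \Psi_0(X) = \tfrac{1}{2}X^2 + O\big(X^2e^{-2b\sqrt{\log X}}\big).$$

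Let $X$ be large and $h = Xe^{-b\sqrt{\log X}}$. Since $\Lambda_{\pi \times \wt{\pi}} \geq 0$,
$$\sum_{X<\Nm\fa \leq X+h} \Lambda_{\pi \times \wt{\pi}}(\fa) \leq \frac{\Psi_0(X+2h)-\Psi_0(X+h)-\Psi_0(X)+\Psi_0(X-h)}{h} \ll h.$$
By \eqref{majorant} and \eqref{same square}, the same bound holds for the sum of $|\Lambda^\pm(\fa)|$ over this range. Therefore
$$\sum_{\Nm\fa \leq X} \Lambda^\pm(\fa) = \frac{\Psi(X+h)-\Psi(X)}{h} + O(h) \ll h.$$
This proves part (3). \qed

\end{document}
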